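\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Higher-Order Briot--Bouquet Equations:\\
Single-Valued Solutions with a Movable Natural Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that, for every $d\geqslant2$ and all $n\geqslant n_0(d)$, each Briot--Bouquet equation
\begin{equation*}
y^{(n)}(z)=P(y(z)),\qquad P\in\mathbb{C}[y],\quad \deg P=d,
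\end{equation*}
has a non-empty open set of solutions that are holomorphic inside a Jordan curve and cannot be continued
across any of its points. Thus, the recently completed classification of the meromorphic solutions of
Briot--Bouquet equations does not extend to their single-valued solutions. The result remains valid when
arbitrary terms of lower weight, with variable coefficients, are added to the equation. For one explicit
solution, we also find the large-$n$ asymptotics of the natural boundary.
\vspace{0.30cm}

\noindent 34M05, 34M35, 30B40
\vspace{0.23cm}

\noindent\textbf{Abbreviated Title.} Natural Boundaries for Briot--Bouquet Equations
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
The subject of this paper is the analytic continuation of solutions of the equation
\begin{equation}\label{eq:BB}
y^{(n)}(z)=P(y(z)),\qquad P\in\mathbb{C}[y],\quad \deg P=d\geqslant2.
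\end{equation}
It belongs to the class of equations $F(y^{(n)},y)=0$, with $F$ a polynomial, that are named after Briot and
Bouquet. The classical problem for this class is to describe the single-valued solutions.

For $n=1$, these solutions are elliptic functions and their degenerations \cite{BB}. Picard \cite{Picard}
obtained the corresponding result for meromorphic solutions when $n=2$. Hille \cite{Hille} studied equations of
higher order, and Eremenko \cite{Er} stated a conjecture on their meromorphic solutions. The solutions having
at least one pole were classified by Eremenko, Liao, and Ng \cite{ELN}. The remaining case of entire solutions
was settled recently by Eremenko, Ng, and Zhang \cite{ENZ}; see also Marques \cite{Marques}. The outcome is that
a meromorphic solution is elliptic, rational, or a rational function of an exponential, or else it solves a
linear equation with constant coefficients.

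This classification presupposes that the solution is meromorphic in the whole plane. For $n\leqslant2$,
equation~\eqref{eq:BB} is solved by inverting an Abelian integral, and natural boundaries do not occur. For
larger $n$, two questions are left open:\footnote{We have not found an answer to either question in the
literature. We do not claim that they have appeared in print as formal conjectures.}
(i) is every single-valued solution of equation~\eqref{eq:BB} meromorphic in $\mathbb{C}$; and
(ii) does a solution always have a limit, finite or infinite, when a singular point is approached along a
path of finite length?
We show that, for sufficiently large $n$, both answers are negative for \emph{every} polynomial $P$ of degree
$d$, and that they are negative for an open set of Cauchy data.

Movable natural boundaries are familiar from the equations of Halphen \cite{Halphen} and Chazy \cite{Chazy}.
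These equations are invariant under M\"obius transformations of $z$, and are solved by automorphic functions.
For the H\'enon--Heiles system, Chang, Tabor, and Weiss \cite{CTW} observed numerically natural boundaries of
another kind, formed by accumulating branch points. Natural boundaries also occur for functional differential
equations containing $y(z^2)$ \cite{Meng}, where they come from the iteration of the argument. Our proof uses
neither a M\"obius symmetry nor a functional equation, and our solutions have neither poles nor branch points.

Why should equation~\eqref{eq:BB} produce a natural boundary? Suppose that $y$ is close to an exponential with
frequency $\omega$. Then, $y^d$ generates an exponential with frequency $d\omega$, which overtakes the first one
after a certain distance, and the process is repeated on a scale that is $d$ times smaller. For large $n$, the
$n$-fold integration suppresses all the intermediate frequencies, so that $y$ resembles a Hadamard gap series.
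The difficulty is that relative errors are multiplied by $d$ at each step, and there are infinitely many steps
for a fixed $n$. We therefore do not compare $y$ with a prescribed series. At each step, we read off the
frequency from the solution itself, and we prove that its relative variation is contracted.

On the real axis, a related effect of high order is known: V.~A.~Kozlov \cite{Kozlov} and Astashova \cite{Ast}
found Emden--Fowler equations of high order with blow-up solutions that do not have power-like asymptotics. We
do not use these results. Our analytic tool is Laplace's method \cite{Olver}, and the passage from almost
straight arcs to a Jordan curve follows the idea of Reifenberg's construction \cite{Reif}.

Some matters are not resolved here. We do not calculate $n_0(d)$, so that questions (i) and (ii) remain open for
small $n\geqslant3$. We do not claim that almost all solutions behave in this way, and we do not determine the
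regularity of the boundary curve.

In Section~\ref{sec:scaling}, we define the scaling transformations and the model asymptotics. The theorems are
stated in Section~\ref{sec:results}. Section~\ref{sec:step} contains the passage from one scale to the next, and
Section~\ref{sec:start} provides the first scale. The proofs are completed in Sections~\ref{sec:curve}
and~\ref{sec:values}. An estimate that is used twice is proved in Appendix~\ref{app:estimate}. A reader who
wishes to apply the results to a particular equation needs only the weight condition for
equation~\eqref{eq:general} and Section~\ref{sec:results}. A reader interested in the mechanism should begin with
Lemma~\ref{lem:model} and equation~\eqref{eq:contraction}.

\section{The Scaling Transformations and the Model Asymptotics}\label{sec:scaling}
Throughout the paper, the integer $d\geqslant2$ is fixed, and
\begin{equation*}
\alpha:=\frac1{d-1},\qquad\text{so that}\quad d\alpha=1+\alpha.
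\end{equation*}
Assign to $y^{(k)}$ the \emph{weight} $\alpha n+k$. Both $y^{(n)}$ and $y^d$ then have weight $d\alpha n$. We
study the equation
\begin{equation}\label{eq:general}
y^{(n)}=p(z)\,y^d+Q\big(z,y,y',\ldots,y^{(n-1)}\big),
\end{equation}
where $Q$ is a polynomial in $y,\ldots,y^{(n-1)}$ whose monomials have weight less than $d\alpha n$. The function
$p$ and the coefficients of $Q$ are holomorphic at a point $z_0$, and $p(z_0)\neq0$. Equation~\eqref{eq:BB} is of
this form, and so is $Ly=P(y)$ for any monic linear operator $L$ of order $n$ with holomorphic coefficients.

The substitution
\begin{equation}\label{eq:normalization}
y(z)=\lambda f(\zeta),\qquad z=z_0+n\mu\zeta,\qquad p(z_0)\lambda^{d-1}\mu^n=1,
\end{equation}
transforms equation~\eqref{eq:general} into
\begin{equation}\label{eq:reduced}
f^{(n)}=n^n\big(f^d+r\big),\qquad r=\sum_{e}q_e(\zeta)\prod_{k=0}^{n-1}\big(f^{(k)}\big)^{e_k},
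\end{equation}
where the sum is taken over the monomials of weight at most $d\alpha n$. We say that
equation~\eqref{eq:reduced} is \emph{reduced} in a closed disc if the $q_e$ are holomorphic there and
$\sum_e\max|q_e|\leqslant\me^{-n^3}$.

A monomial of $Q$ with weight $W$ acquires a coefficient of order $|\mu|^{d\alpha n-W}$, and the coefficient of
$f^d$ in $r$ is $p(z)/p(z_0)-1$. Therefore, for fixed $n$, all the $q_e$ tend to zero uniformly in
$|\zeta|\leqslant2$ as $\mu\to0$. Every monomial in $r$ has degree at most $d$; hence, for a reduced equation
with $n>d$,
\begin{equation}\label{eq:r-small}
\max_{k<n}|f^{(k)}|\leqslant\me^{n^2}\quad\Rightarrow\quad|r|\leqslant\me^{-n^2}.
\end{equation}

For $\zeta\in\mathbb{C}$ and $0<|v|\leqslant1$, define the \emph{scaling transformation}
\begin{equation}\label{eq:scaling}
Y(w)=\kappa f(\zeta+vw),\qquad \kappa^{d-1}=v^n,
\end{equation}
where the choice of the root $\kappa$ is immaterial. The function $Y$ solves an equation of the
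form~\eqref{eq:reduced}, in which the coefficient of a monomial with weight $W$ is multiplied by a number of
modulus $|v|^{d\alpha n-W}\leqslant1$. Thus, reduced equations remain reduced in the corresponding discs. Put
\begin{equation*}
V_f:=\frac{nf}{f'},\qquad A_f:=\frac1n\ln|f|+\alpha\ln|V_f|;
\end{equation*}
then,
\begin{equation}\label{eq:covariance}
V_Y(w)=\frac{V_f(\zeta+vw)}{v},\qquad V_Y'(w)=V_f'(\zeta+vw),\qquad A_Y(w)=A_f(\zeta+vw).
\end{equation}
If $T$ is the Taylor polynomial of $Y$ of degree $n-1$ at a point $w_0$, then
\begin{equation}\label{eq:integral}
Y(w)=T(w)+\frac{n^n}{(n-1)!}\int_{w_0}^w(w-s)^{n-1}\big(Y(s)^d+r\big)\,\md s.
\end{equation}
The factor $n^n/(n-1)!$ does not exceed $n\me^n$, and is asymptotic to $\me^n\sqrt{n/2\pi}$.

The successive exponentials described in the Introduction are modelled by $\me^{n\psi_k}$, where
\begin{equation*}
\psi_k(x):=\alpha(1+\alpha+k)\ln d+d^k(x-\alpha),\qquad k\in\mathbb{Z}.
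\end{equation*}
For $s<x<\alpha$, define
\begin{equation*}
U(x):=\max_{k\in\mathbb{Z}}\psi_k(x),\qquad \Phi(x,s):=dU(s)+1+\ln(x-s).
\end{equation*}

\begin{lemma}\label{lem:model}
The function $U$ is increasing and locally Lipschitz on $(-\infty,\alpha)$, tends to $-\infty$ as
$x\to-\infty$, and satisfies
\begin{equation}\label{eq:selfsimilar}
U\big((1+x)/d\big)=U(x)+\alpha\ln d.
\end{equation}
On the interval $I_k:=\{x:\alpha^2\ln d<d^k(\alpha-x)<d\alpha^2\ln d\}$, the maximum defining $U$ is attained
only by $\psi_k$; moreover, $I_{k+1}=(1+I_k)/d$ and $0\in I_0$. Finally,
\begin{equation}\label{eq:Phi}
\Phi(x,s)\leqslant U(x),
\end{equation}
and equality is possible only if $x\in\bar I_k$ and $s=x-d^{-k}$ for some $k$.
\end{lemma}
\begin{proof}
The difference $\psi_{k+1}-\psi_k=\alpha\ln d-d^k(\alpha-x)/\alpha$ decreases with $k$, which gives the
intervals $I_k$. The inclusion $0\in I_0$ is equivalent to $\ln d<d-1<d\ln d$. The identity
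$\psi_{k+1}((1+x)/d)=\psi_k(x)+\alpha\ln d$ gives equation~\eqref{eq:selfsimilar}, and hence the limit at
$-\infty$. With $\tau=d^k(x-s)$, one has
\begin{equation*}
d\psi_{k-1}(s)+1+\ln(x-s)=\psi_k(x)+(1-\tau+\ln\tau).
\end{equation*}
The last term is negative unless $\tau=1$. Taking the maximum over $k$ proves the final assertion.
\end{proof}

We write $I:=I_0=(-\ell_-,\ell_+)$ and $c:=U(0)=\alpha(1+\alpha)\ln d-\alpha$, so that $U(x)=c+x$ on $I$. We
also use the rectangles
\begin{equation*}
S(t,H):=\{w\in\mathbb{C}:\ \re w\in t\bar I,\ |\im w|\leqslant H\},\qquad 0<t<1.
\end{equation*}

\section{Solutions with a Natural Boundary: $n\geqslant n_0(d)$}\label{sec:results}
\begin{theorem}\label{th:main}
For every $d\geqslant2$, there exists $n_0(d)$ with the following property. Suppose that $n\geqslant n_0(d)$.
Then, for every equation~\eqref{eq:general} and every neighbourhood $\mathcal{U}$ of $z_0$, there is a non-empty
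open set of Cauchy data $(y(z_0),\ldots,y^{(n-1)}(z_0))\in\mathbb{C}^n$ for which the solution $y$ is holomorphic
in a Jordan domain $\Omega\ni z_0$, with $\bar\Omega\subset\mathcal{U}$, and:
\begin{enumerate}
\item[\pmb{$(1)$}] every point of $\partial\Omega$ is the limit of a sequence of points of $\Omega$ along which
$y\to\infty$;
\item[\pmb{$(2)$}] $y$ has no meromorphic continuation to any point of $\partial\Omega$, so that its complete
analytic continuation is single-valued; and
\item[\pmb{$(3)$}] $y$ takes every complex value in every neighbourhood of every point of $\partial\Omega$, and
every such point is the end of a rectifiable path in $\Omega$ along which $y$ has no limit, finite or infinite.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:explicit}
Let $y$ be the solution of the Cauchy problem
\begin{equation*}
y^{(n)}=y^d,\qquad y(0)=1,\quad y'(0)=\cdots=y^{(n-1)}(0)=0.
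\end{equation*}
Suppose that $n\geqslant n_0(d)$; then, $y$ is holomorphic in a Jordan domain $\Omega_n\ni0$ and has the
properties \pmb{$(1)$}--\pmb{$(3)$}. Uniformly for $z\in\partial\Omega_n$,
\begin{equation}\label{eq:radius}
|z|\underset{n\to\infty}{=}n\big(\rho_*+o(1)\big),\qquad \rho_*:=\frac{d^{\,d/(d-1)}}{(d-1)\,\me}.
\end{equation}
\end{theorem}

The proofs of both theorems are completed in Sections~\ref{sec:curve} and~\ref{sec:values}.

\begin{remark}
Applied to equation~\eqref{eq:BB}, items \pmb{$(2)$} and \pmb{$(3)$} answer, respectively, questions (i) and (ii)
of the Introduction. The number $n_0(d)$ does not depend on the coefficients of $P$. Since
equation~\eqref{eq:BB} is autonomous, the boundary is movable.
\hfill$\blacksquare$\end{remark}

\section{Large-$n$ Asymptotics: The Passage from One Scale to the Next}\label{sec:step}
Fix $R\geqslant100d$ such that
\begin{equation}\label{eq:R}
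U(-3R/4)+\ln5\leqslant c-3.
\end{equation}
Three further positive constants, $K_1$, $K_2$, and $\eps$, will be chosen in this order, and $n$ is chosen last.
The constants implied by $\bigO(\eps)$ depend only on $d$ and $R$; in particular, they do not depend on $K_1$,
$K_2$, $n$, or the solution.

Let $f$ be a germ at $\zeta$ of a solution of equation~\eqref{eq:reduced}. Assume that $v:=V_f(\zeta)$ satisfies
$0<|v|\leqslant1$, and that the equation is reduced in the disc with centre $\zeta$ and radius $3R|v|$. Define $Y$
by equation~\eqref{eq:scaling}, so that $V_Y(0)=1$, and put $u:=\frac1n\ln|Y|$. We call $\zeta$ an
\emph{admissible point} if $Y$ is holomorphic on the rectangle
\begin{equation*}
\Pi:=\{w:\ -2R\leqslant\re w\leqslant0.8\ell_+,\ |\im w|\leqslant R\},
\end{equation*}
and the following conditions hold there:
\begin{enumerate}
\item[(a)] $u(0)=c$, the functions $Y$ and $Y'$ have no zeros in $S(0.8,R)$, and $|V_Y'|\leqslant\eps$ in
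$S(0.8,R)$;
\item[(b)] $u(w)\leqslant U(\re w)+K_1\eps$ for $\re w\in-1+0.6d\bar I$; and
\item[(c)] $u(w)\leqslant U(\re w)+K_2\eps(\alpha-\re w)$ for $\re w\leqslant0$.
\end{enumerate}
Condition (a) describes the current exponential, condition (b) bounds the preceding one, and condition (c)
bounds the remaining part of the solution. Integrating $V_Y'$ and $1/V_Y$, one deduces from (a) that
\begin{equation}\label{eq:zone0}
V_Y=1+\bigO(\eps),\qquad u(w)=U(\re w)+\bigO(\eps),\qquad w\in S(0.8,R).
\end{equation}
Define
\begin{gather*}
X:=\frac{1+0.95\ell_+}{d},\qquad S^+:=\frac{1+S(0.9,1.2R)}{d},\\
\Pi^+:=\{w:\ -2R\leqslant\re w\leqslant X,\ |\im w|\leqslant3R/4\}.
\end{gather*}

\begin{proposition}\label{prop:step}
There exist $K_1$ and $K_2$ such that the following holds for every sufficiently small $\eps$ and all
$n\geqslant n_1(\eps)$. Suppose that $\zeta$ is an admissible point; then:
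\begin{enumerate}
\item[\pmb{$(1)$}] $Y$ extends holomorphically to $\Pi^+$, and $u(w)\leqslant U(\re w)+(dK_1+1)\eps$ in the part
of $\Pi^+$ where $\re w\geqslant0$;
\item[\pmb{$(2)$}] $Y$ and $Y'$ have no zeros in $S^+$, and
\begin{equation}\label{eq:zone1}
V_Y=\frac1d+\bigO(\eps),\qquad |V_Y'|\leqslant\eps,\qquad u(w)=U(\re w)+\bigO(\eps),\qquad w\in S^+;
\end{equation}
\item[\pmb{$(3)$}] the level sets $\Lambda:=\{w\in S(0.8,R):A_Y=c\}$ and $\Lambda^+:=\{w\in S^+:A_Y=c\}$ are
smooth graphs over the whole range of $\im w$, with slope $\bigO(\eps)$, on which $\re w=\bigO(\eps)$ and
$\re w=1/d+\bigO(\eps)$, respectively; and
\item[\pmb{$(4)$}] if $w_1$ is the real point of $\Lambda^+$, then $\zeta^+:=\zeta+vw_1$ is an admissible point
for the continuation of $f$ along $[\zeta,\zeta^+]$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first fix two constants. Let $\delta:=\min\{1/(4d),0.1\ell_-,0.1\ell_+\}$, and put
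$E:=(-1+0.6dI)\cup0.6I$. By Lemma~\ref{lem:model}, for $0\leqslant x\leqslant X$, equality in \eqref{eq:Phi}
requires either $x\in\bar I$ and $s=x-1$, or $x\in\bar I_1$ and $s=x-1/d\in\bar I/d$. In both cases, $s$ belongs to
the open set $E$. Since $\Phi\to-\infty$ as $s\to x$, compactness yields $g\in(0,1/2]$ such that
\begin{equation}\label{eq:gap}
\Phi(x,s)\leqslant U(x)-2g,\qquad -R\leqslant s<x,
\end{equation}
in each of the following cases: (i) $0\leqslant x\leqslant X$ and $s\notin E$; (ii) $x\in(1+0.95\bar I)/d$ and
$|s-x+1/d|\geqslant\delta/2$. Note also that, for $-R\leqslant s<x\leqslant X$,
\begin{equation}\label{eq:kernel}
\frac{n^n}{(n-1)!}(x-s)^{n-1}\me^{ndU(s)}\leqslant n\,\me^{1+dU(X)}\,\me^{(n-1)\Phi(x,s)}.
\end{equation}

We begin with item \pmb{$(1)$}. Let $w_0=-R+\mi t$, $|t|\leqslant3R/4$. For small $\eps$, condition (c) gives
$u\leqslant U(-3R/4)+1$ in the disc $|w-w_0|\leqslant R/4$. By Cauchy's estimates and \eqref{eq:R}, for large $n$,
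we have $|Y^{(k)}(w_0)|\leqslant\me^{n^2/2}$ for $k<n$, and
\begin{equation}\label{eq:Taylor}
|T(x+\mi t)|\leqslant n5^n\me^{n(U(-3R/4)+1)}\leqslant\me^{n(U(x)-1)},\qquad0\leqslant x\leqslant X.
\end{equation}
Apply Lemma~\ref{lem:apriori} on the segment $[-R,X]+\mi t$, with $W=U$, $x'=0$, and $\eta_1=g/(2d)$. Its
hypotheses hold as soon as $K_2\eps(\alpha+R)\leqslant\eta$. The continuations along neighbouring segments agree,
so that $Y$ is holomorphic on $\Pi^+$, and
\begin{equation}\label{eq:crude}
u(w)\leqslant U(\re w)+\frac g{2d},\qquad|r|\leqslant\me^{-n^2},\qquad w\in\Pi^+,\quad\re w\geqslant-R.
\end{equation}
Now estimate \eqref{eq:integral} along the same segment, for $w=x+\mi t$ and $0\leqslant x\leqslant X$. If
$\re s\in E$, then $u(s)\leqslant U(\re s)+K_1\eps$ by (b) and \eqref{eq:zone0}, provided that $K_1$ is large. By
\eqref{eq:Phi} and \eqref{eq:kernel}, these points contribute $\bigO\big(n\me^{n(U(x)+dK_1\eps)}\big)$. By
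\eqref{eq:gap}--\eqref{eq:crude}, the other points, the term $r$, and the polynomial $T$ contribute
$\bigO\big(n\me^{n(U(x)-g)}\big)$. This proves item \pmb{$(1)$} for large $n$.

We turn to item \pmb{$(2)$}. In $S(0.8,R)$, write $Y=\me^{n\psi}$ and $V=V_Y=1/\psi'$; thus,
$\psi''=\bigO(\eps)$. Let $w$ belong to the rectangle $S':=(1+S(0.95,1.3R))/d$, whose interior contains $S^+$.
The phase of the integral~\eqref{eq:integral} is
\begin{equation*}
\varphi(s):=d\psi(s)+1+\ln(w-s),
\end{equation*}
and its saddle points are defined by $s+V(s)/d=w$. Since $w-1/d\in S(0.475,0.65R)$, the contraction principle
gives a unique solution $s(w)=w-1/d+\bigO(\eps)$, which is holomorphic in $w$. Put $\Psi(w):=\varphi(s(w))$. By
\eqref{eq:zone0} and the identity in the proof of Lemma~\ref{lem:model},
\begin{equation}\label{eq:Psi}
\re\Psi(w)=U(\re w)+\bigO(\eps),\qquad\frac1{\Psi'(w)}=w-s(w)=\frac{V(s(w))}d.
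\end{equation}

Take $w_0=-R+\mi\im w$, and integrate in \eqref{eq:integral} along the polygonal line with vertices $w_0$,
$s(w)-\delta$, $s(w)+\delta$, and $w$. On its first and third segments,
$|w-s|\leqslant(1+\bigO(\eps))\re(w-s)$, and case (ii) of \eqref{eq:gap} applies to $(\re w,\re s)$. Therefore,
for small $\eps$, these two segments, together with $r$ and $T$, contribute $\bigO\big(n\me^{n(U(\re w)-g)}\big)$.
By \eqref{eq:Psi}, this is exponentially small in comparison with $\me^{n\Psi(w)}$.

The middle segment lies in $S(0.6,0.7R)$. On it, $\varphi''=d\psi''-(w-s)^{-2}$ satisfies
$\re\varphi''\leqslant-d^2/2$, and $\varphi'''$ is uniformly bounded by Cauchy's estimates. Hence, Laplace's
method applies uniformly in $w$ and $Y$, and gives
\begin{equation*}
Y(w)\me^{-n\Psi(w)}\underset{n\to\infty}{=}\frac{1+o(1)}{(w-s(w))\sqrt{-\varphi''(s(w))}}=1+\bigO(\eps)+o(1).
\end{equation*}
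In particular, $|Y\me^{-n\Psi}-1|\leqslant1/2$ in $S'$. Consequently, in $S^+$, a branch of $\frac1n\ln Y$ differs
from $\Psi$ by $\bigO(1/n)$, together with its first two derivatives. Differentiating the saddle-point equation
and the second relation in \eqref{eq:Psi}, we arrive at the contraction
\begin{equation}\label{eq:contraction}
\left|\left(\frac1{\Psi'}\right)'\right|=\left|\frac{V'(s(w))}{d+V'(s(w))}\right|
\leqslant\frac{\eps}{d-\eps}\leqslant\frac{2\eps}3.
\end{equation}
For large $n$, relations \eqref{eq:Psi} and \eqref{eq:contraction} imply \eqref{eq:zone1}.

For item \pmb{$(3)$}, note that $A_Y$ is the real part of a holomorphic function with derivative
$(1+\alpha V_Y')/V_Y$. This derivative equals $1+\bigO(\eps)$ in $S(0.8,R)$ and $d+\bigO(\eps)$ in $S^+$. Moreover,
$A_Y(0)=c$, and $A_Y(1/d)=c+\bigO(\eps)$ by \eqref{eq:zone1} and \eqref{eq:selfsimilar}. The assertion follows from
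the implicit function theorem.

It remains to prove item \pmb{$(4)$}. Put $v_1:=V_Y(w_1)$. The scaled variable $W$ at $\zeta^+$ is related to $w$
by
\begin{equation*}
w=w_1+v_1W=\frac{1+W}d+\bigO(\eps),\qquad|W|\leqslant3R.
\end{equation*}
For small $\eps$, this map sends the disc $|W|\leqslant3R$ into the disc $|w|\leqslant3R$, the rectangle $\Pi$
into $\Pi^+$, and $S(0.8,R)$ into $S^+$. Condition (a) at $\zeta^+$ follows from \eqref{eq:covariance},
\eqref{eq:zone1}, and $A_Y(w_1)=c$. The new logarithmic modulus is $u^+(W)=u(w)+\alpha\ln|v_1|$, so that, by
\eqref{eq:selfsimilar},
\begin{equation}\label{eq:transfer}
u^+(W)-U(\re W)=u(w)-U(\re w)+\bigO(\eps),\qquad W\in\Pi.
\end{equation}
If $\re W\in-1+0.6d\bar I$, then $w\in S(0.8,R)$, and the right-hand side is $\bigO(\eps)$ by \eqref{eq:zone0}. This
gives condition (b) for large $K_1$, which we now fix.

Let $\re W\leqslant0$. If $\re w\geqslant0$, then the right-hand side of \eqref{eq:transfer} is at most
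$(dK_1+1)\eps+\bigO(\eps)$, by item \pmb{$(1)$}. If $\re w\leqslant0$, then condition (c) at $\zeta$ bounds it by
\begin{equation*}
K_2\eps\left(\frac{\alpha-\re W}d+\bigO(\eps)\right)+\bigO(\eps).
\end{equation*}
Since $\alpha-\re W\geqslant\alpha$, neither bound exceeds $K_2\eps(\alpha-\re W)$ when $K_2$ is large and $\eps$ is
then taken small. This is condition (c) at $\zeta^+$.
\end{proof}

\begin{remark}
The number $n_1(\eps)$ does not depend on the admissible point. Therefore, for a fixed $n$,
Proposition~\ref{prop:step} can be applied infinitely many times. For small $\eps$, each application satisfies
\begin{equation}\label{eq:sizes}
|\zeta^+-\zeta|\leqslant|V_f(\zeta)|,\qquad|V_f(\zeta^+)|\leqslant\tfrac23|V_f(\zeta)|.
\end{equation}
\hfill$\blacksquare$\end{remark}

\section{The Special Solution with $f(0)=1$: The First Scale}\label{sec:start}
We call a smooth Jordan curve $\Gamma$ \emph{admissible} for a solution $f$ if:
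\begin{enumerate}
\item[(A)] $f$ is holomorphic on $\Gamma$ and inside it;
\item[(B)] every point $\zeta\in\Gamma$ is admissible, and the vector $v=V_f(\zeta)$ points to the exterior of
$\Gamma$; and
\item[(C)] for every $\zeta\in\Gamma$, all points of $\Gamma$ within distance $20|v|$ of $\zeta$ lie on the arc
$\zeta+v\Lambda$.
\end{enumerate}
In this section, we construct one such curve. Denote by $F$ the solution of
\begin{equation*}
F^{(n)}=n^nF^d,\qquad F(0)=1,\quad F'(0)=\cdots=F^{(n-1)}(0)=0.
\end{equation*}
The recurrence for its Taylor coefficients shows that $F(\zeta)=\sum_{m\geqslant0}c_m\zeta^{nm}$, with $c_0=1$
and $c_m\geqslant0$.

Define $m_0=\beta_0=0$ and, with the convention $0\ln0=0$,
\begin{equation*}
m_{j+1}=dm_j+1,\qquad\beta_{j+1}=d\beta_j+1-m_{j+1}\ln m_{j+1}+dm_j\ln(dm_j).
\end{equation*}
Put $\chi_0:=0$ and $\chi_j(x):=\beta_j+m_j\ln x$ for $j\geqslant1$. An elementary maximization gives
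\begin{equation}\label{eq:chi}
\chi_{j+1}(x)=\max_{0\leqslant s<x}\big(d\chi_j(s)+1+\ln(x-s)\big),
\end{equation}
where the maximum is attained at $s=xdm_j/m_{j+1}$. For $j\geqslant1$, let
\begin{equation*}
\nu_j:=\frac{d^{\,\alpha+1-j}}{\me},\qquad\rho_j:=m_j\nu_j=\rho_*-\alpha\nu_j,
\end{equation*}
where $\rho_*<2$ is defined in \eqref{eq:radius}, and we used $m_j=\alpha(d^j-1)$. Since
$\rho_{j+1}=\rho_j+\nu_j/d$, induction based on \eqref{eq:chi} shows that $\chi_j(\rho_j)=c-\alpha\ln\nu_j$; that is,
\begin{equation}\label{eq:chi-explicit}
\chi_j(x)=c-\alpha\ln\nu_j+m_j\ln(x/\rho_j),\qquad j\geqslant1.
\end{equation}

\begin{proposition}\label{prop:start}
Fix $\eps$ as in Proposition~{\rm\ref{prop:step}}. For every sufficiently large $j$ and all
$n\geqslant n_2(j,\eps)$, the function $F$ is holomorphic in the disc
$\Delta:=\{|\zeta|\leqslant\rho_j+0.85\ell_+\nu_j\}$, and the following holds. Suppose that $f$ solves an equation
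that is reduced in $|\zeta|\leqslant2$, is holomorphic in $\Delta$, and satisfies $|f-F|\leqslant\me^{-n}$ there;
then, $f$ has an admissible curve that surrounds the origin, on which
$\big||\zeta|-\rho_j\big|\leqslant\nu_j$ and $|V_f|\leqslant2\nu_j$.
\end{proposition}
\begin{proof}
Equation~\eqref{eq:chi-explicit} and the inequality $\ln t\leqslant t-1$ imply that, for $j\geqslant1$ and
$j+k\geqslant1$,
\begin{equation}\label{eq:chi-psi}
\chi_{j+k}(x)+\alpha\ln\nu_j\leqslant\psi_k\left(\frac{x-\rho_j}{\nu_j}\right).
\end{equation}
In particular, $\chi_k\to-\infty$ uniformly on compact subsets of $[0,\rho_*)$. Thus,
$U_0:=\max_{k\geqslant0}\chi_k$ is continuous and non-negative there, and, by \eqref{eq:chi}, it satisfies
hypothesis~\eqref{eq:W} of Lemma~\ref{lem:apriori}. Apply that lemma with $x_0=x'=0$ and $T=1$. Since
$c_m\geqslant0$, Pringsheim's theorem extends the resulting bound from the positive axis to discs: for every
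$\rho<\rho_*$ and large $n$, the series for $F$ converges in $|\zeta|\leqslant\rho$, and
\begin{equation}\label{eq:F-upper}
\frac1n\ln|F(\zeta)|\leqslant U_0(|\zeta|)+o(1),\qquad n\to\infty,
\end{equation}
uniformly in this disc. On the other hand, the recurrence gives
\begin{equation*}
\frac{(nm_{k+1})!}{(ndm_k)!}\,c_{m_{k+1}}\geqslant n^nc_{m_k}^d,
\end{equation*}
so that, by Stirling's formula, $c_{m_k}\geqslant\me^{n\beta_k-o(n)}$ for each fixed $k$.

Let $j$ be large. For $k=0$ and $x\in\rho_j+0.9\nu_j\bar I$, the two sides of \eqref{eq:chi-psi} differ by
$\bigO(\nu_j)$. On $0.9\bar I$, the function $\psi_0$ exceeds all the other $\psi_k$ by a fixed positive amount,
and $\chi_0+\alpha\ln\nu_j\to-\infty$ as $j\to\infty$. Therefore, $U_0=\chi_j$ on the interval
$\rho_j+0.9\nu_j\bar I=:[x_-,x_+]$. By \eqref{eq:F-upper},
\begin{equation*}
c_mx^{nm}\leqslant F(x_\pm)\left(\frac x{x_\pm}\right)^{nm}
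\leqslant\me^{n\chi_j(x)+o(n)}\left(\frac x{x_\pm}\right)^{n(m-m_j)}.
\end{equation*}
Use $x_+$ for $m\geqslant m_j$ and $x_-$ for $m<m_j$, and sum the geometric series. We find that
$c_{m_j}=\me^{n\beta_j+o(n)}$, and
\begin{equation}\label{eq:F-monomial}
F(\zeta)\underset{n\to\infty}{=}c_{m_j}\zeta^{nm_j}(1+o(1)),\qquad|\zeta|\in\rho_j+0.85\nu_j\bar I.
\end{equation}
Since $U_0\geqslant0$, the function $f$ also satisfies \eqref{eq:F-upper} in $\Delta$, as well as
\eqref{eq:F-monomial}.

In the annulus $|\zeta|\in\rho_j+0.82\nu_j\bar I$, it follows that, as $n\to\infty$,
\begin{equation*}
V_f\to\frac{\zeta}{m_j},\qquad A_f\to c+(m_j+\alpha)\ln\frac{|\zeta|}{\rho_j},
\end{equation*}
together with their first derivatives. Hence, the level set $\Gamma=\{A_f=c\}$ in this annulus is a smooth Jordan
curve that tends to the circle $|\zeta|=\rho_j$ in the $C^1$ sense, and $V_f$ points to its exterior. For
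$\zeta\in\Gamma$, $v=V_f(\zeta)$, and $w\in\Pi$, we have
\begin{equation*}
\frac{|\zeta+vw|-\rho_j}{\nu_j}=\re w+\bigO(\nu_j)+o(1).
\end{equation*}
Thus, $\zeta+v\Pi\subset\Delta$, and $\zeta+vS(0.8,R)$ lies in the annulus. Inequalities \eqref{eq:chi-psi} and
\eqref{eq:F-upper} give $u\leqslant U(\re w)+\bigO(\nu_j)+o(1)$ in $\Pi$, while $V_Y'=1/m_j+o(1)$ in $S(0.8,R)$.

Taking first $j$ and then $n$ large, we obtain conditions (a)--(c). We also have $|v|\leqslant1$, and the disc with
centre $\zeta$ and radius $3R|v|$ lies in the disc where the equation is reduced. Finally, the points of $\Gamma$
with $|w|\leqslant20$ satisfy $\re w=\bigO(\nu_j)+o(1)$. They lie in $S(0.8,R)$, and hence on $\Lambda$, which is
condition (C).
\end{proof}

\section{The Construction of the Boundary Curve}\label{sec:curve}
\begin{lemma}\label{lem:curves}
Let $\eps$ be sufficiently small and $n\geqslant n_1(\eps)$. Suppose that $\Gamma$ is an admissible curve for $f$;
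then, the map $\zeta\mapsto\zeta^+$ is a homeomorphism of $\Gamma$ onto an admissible curve $\Gamma^+$ that
surrounds $\Gamma$. The annulus between these curves is the union of the segments $[\zeta,\zeta^+]$. Moreover,
\begin{equation}\label{eq:separation}
\zeta_1,\zeta_2\in\Gamma,\quad|\zeta_1-\zeta_2|\leqslant20|V_f(\zeta_1)|\quad\Rightarrow\quad
|\zeta_1^+-\zeta_2^+|\geqslant0.9\,|\zeta_1-\zeta_2|.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\zeta\in\Gamma$, and use the corresponding variable $w$ and function $Y$. Near each of its points, $\Gamma$
coincides with the regular level set $\{A_f=c\}$. Therefore, the set of $w\in\Lambda$ such that
$\zeta+vw\in\Gamma$ and equation~\eqref{eq:scaling} holds near $w$ is both open and closed in $\Lambda$. Thus, it is
the whole arc $\Lambda$.

Parametrize $\Lambda$ as $w(t)$, with $t=\im w$, and let $|t|\leqslant20$. In the variable $w$, the successor of
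$w(t)$ is
\begin{equation*}
w^+(t)=w(t)+\tau(t)V_Y(w(t)),\qquad\tau(t)=\frac1d+\bigO(\eps)\in\mathbb{R}.
\end{equation*}
The segment $[w(t),w^+(t)]$ lies in $\Pi^+$, so that the continuation along it is given by $Y$. Since
$R\geqslant100d$, its end-point lies on $\Lambda^+$. The implicit function theorem, applied to $A_Y(w^+(t))=c$,
gives $\tau'=\bigO(\eps)$; hence,
\begin{equation}\label{eq:derivatives}
\frac{\md w}{\md t}=\mi+\bigO(\eps),\qquad\frac{\md w^+}{\md t}=\mi+\bigO(\eps),\qquad w^+-w=\frac1d+\bigO(\eps).
\end{equation}
Together with condition (C), this proves \eqref{eq:separation}.

Define $H(\zeta,\sigma):=\zeta+\sigma(\zeta^+-\zeta)$ on $\Gamma\times[0,1]$, and write $v_i=V_f(\zeta_i)$. Suppose
that $H(\zeta_1,\sigma_1)=H(\zeta_2,\sigma_2)$, where $|v_2|\leqslant|v_1|$. Then,
$|\zeta_1-\zeta_2|\leqslant2|v_1|$ by \eqref{eq:sizes}, so that $\zeta_2$ lies on the arc attached to $\zeta_1$. By
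\eqref{eq:derivatives}, the derivative of $H$ in the variables $(t,\sigma)$ is close to a fixed invertible linear
map on a rectangle. Thus, $(\zeta_1,\sigma_1)=(\zeta_2,\sigma_2)$, and $H$ is an embedding of an annulus.

By condition (B), this annulus lies outside $\Gamma$. Its other boundary component, $\Gamma^+$, is therefore a
smooth Jordan curve that surrounds $\Gamma$. The continuations along the segments are locally given by one
function $Y$, so that they define a holomorphic extension of $f$ to the closed annulus. By
Proposition~\ref{prop:step}, the points of $\Gamma^+$ are admissible, and $V_f$ points out of the annulus along
$\Gamma^+$.

It remains to verify condition (C) for $\Gamma^+$. Let $|\zeta_1^+-\zeta_2^+|\leqslant20|V_f(\zeta_1^+)|$. By
\eqref{eq:sizes}, $|\zeta_1-\zeta_2|\leqslant16\max\{|v_1|,|v_2|\}$. If $|v_2|>|v_1|$, then condition (C) at
$\zeta_2$ and \eqref{eq:zone0} give $|v_2|\leqslant1.1|v_1|$. In either case, $|\zeta_1-\zeta_2|\leqslant18|v_1|$.
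Hence, $\zeta_2^+$ lies on the arc $\Lambda^+$ attached to $\zeta_1$. In the scaled variable $W$ at $\zeta_1^+$, it
satisfies $\re W=\bigO(\eps)$ and $|W|\leqslant20$, and so it lies on the arc $\Lambda$ attached to $\zeta_1^+$.
\end{proof}

\begin{proposition}\label{prop:boundary}
Suppose that $f$ has an admissible curve $\Gamma_0$, with $\eps$ and $n$ as in Lemma~{\rm\ref{lem:curves}}; then,
$f$ is holomorphic in a Jordan domain $\Omega\supset\Gamma_0$, and has the properties \pmb{$(1)$} and \pmb{$(2)$}
of Theorem~{\rm\ref{th:main}}. Every point of $\partial\Omega$ is within distance $3\max_{\Gamma_0}|V_f|$ of
$\Gamma_0$.
\end{proposition}
\begin{proof}
Put $\Gamma_{k+1}:=\Gamma_k^+$, and let $\Omega$ be the union of the interiors of these nested curves. For
$\zeta_0\in\Gamma_0$, define $\zeta_{k+1}:=\zeta_k^+$ and $v_k:=V_f(\zeta_k)$. By \eqref{eq:sizes}, the points
$\zeta_k$ converge uniformly to a continuous function $b(\zeta_0)$, and
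\begin{equation}\label{eq:limit}
|b(\zeta_0)-\zeta_k|\leqslant3|v_k|\leqslant3\left(\tfrac23\right)^k|v_0|.
\end{equation}

Suppose that $b(\zeta_0)=b(\tilde\zeta_0)$. Then, $|\zeta_k-\tilde\zeta_k|\leqslant6\max\{|v_k|,|\tilde v_k|\}$ for
all $k$, so that \eqref{eq:separation} applies at every step:
\begin{equation*}
0.9^k|\zeta_0-\tilde\zeta_0|\leqslant|\zeta_k-\tilde\zeta_k|\leqslant6\left(\tfrac23\right)^k.
\end{equation*}
Hence, $\zeta_0=\tilde\zeta_0$, and $\mathcal{C}:=b(\Gamma_0)$ is a Jordan curve.

The equality $A_f(\zeta_k)=c$ means that
\begin{equation}\label{eq:growth}
|f(\zeta_k)|=\me^{nc}|v_k|^{-\alpha n}\to\infty,\qquad k\to\infty.
\end{equation}
Thus, $\mathcal{C}\subset\partial\Omega$. Conversely, a point of $\partial\Omega$ is a limit of points that belong to
segments $[\zeta_k,\zeta_{k+1}]$ with $k\to\infty$, and so it lies on $\mathcal{C}$ by \eqref{eq:limit}. Therefore,
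$\Omega$ is the interior of $\mathcal{C}$, and \eqref{eq:growth} is property \pmb{$(1)$}.

Finally, suppose that $f$ is continued from inside $\Omega$ to a function that is meromorphic near
$b\in\mathcal{C}$. By the Schoenflies theorem, $b$ has arbitrarily small neighbourhoods whose intersections with
$\Omega$ are connected. The continuation coincides with $f$ on such an intersection. By \eqref{eq:growth}, every
point of $\mathcal{C}$ near $b$ is then a pole, which is impossible.
\end{proof}

\section{Values Accumulating at the Boundary: Completion of the Proofs}\label{sec:values}
\begin{proposition}\label{prop:values}
If $\eps$ is sufficiently small and $n\geqslant\max\{n_1(\eps),1/\eps\}$, then the function $f$ in
Proposition~{\rm\ref{prop:boundary}} also has the property \pmb{$(3)$} of Theorem~{\rm\ref{th:main}}.
\end{proposition}
\begin{proof}
Let $G:=\{0<\re w<1/d,\ |\im w|<1\}$, and let $G_0$ and $G_1$ be its intersections with $S(0.8,R)$ and $S^+$,
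respectively. There exists $\eta_2>0$, depending only on $d$, such that no harmonic function $h$ in $G$ satisfies
\begin{equation}\label{eq:harmonic}
h\leqslant U(\re w)+\eta_2\ \text{ in }G,\qquad h\geqslant U(\re w)-\eta_2\ \text{ in }G_0\cup G_1.
\end{equation}
Otherwise, Harnack's theorem would give, as $\eta_2\to0$, a harmonic function that equals $\psi_0(\re w)$ in $G_0$
and $\psi_1(\re w)$ in $G_1$.

Fix $a\in\mathbb{C}$ and $b=\lim\zeta_k\in\partial\Omega$, and let $Y$ and $\kappa$ correspond to $\zeta_k$. For
large $k$, the number $|\kappa a|=|v_k|^{\alpha n}|a|$ is less than $\frac12\me^{n(c-1)}$. By \eqref{eq:zone0} and
Proposition~\ref{prop:step}, for small $\eps$, the function $h=\frac1n\ln|Y-\kappa a|$ satisfies
\eqref{eq:harmonic}. It cannot be harmonic, and so $Y-\kappa a$ has a zero in $G$.

Since $f$ cannot be continued to $\partial\Omega$, the rectangle $\zeta_k+v_k\Pi^+$ lies in $\Omega$, and
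equation~\eqref{eq:scaling} holds throughout $\Pi^+$. We obtain points $\xi_k$ such that $f(\xi_k)=a$,
$[\zeta_k,\xi_k]\subset\Omega$, and $|\xi_k-\zeta_k|\leqslant2|v_k|$; in particular, $\xi_k\to b$. The polygonal path
through $\zeta_k,\xi_k,\zeta_k,\zeta_{k+1},\xi_{k+1},\ldots$ has finite length by \eqref{eq:sizes}. By
\eqref{eq:growth}, both $a$ and $\infty$ are limiting values of $f$ along it.
\end{proof}

\begin{proof}[\textbf{Completion of the proofs of Theorems~\ref{th:main} and~\ref{th:explicit}}]
Fix $\eps$ small enough for Proposition~\ref{prop:step}, Lemma~\ref{lem:curves}, and
Proposition~\ref{prop:values}. Then, fix $j$ as in Proposition~\ref{prop:start}, and take
$n_0(d)\geqslant\max\{n_1(\eps),n_2(j,\eps),1/\eps\}$. All these choices depend only on $d$.

Let $n\geqslant n_0(d)$, and make the substitution~\eqref{eq:normalization}. As $\mu\to0$, the coefficients $q_e$
tend to zero in $|\zeta|\leqslant2$. By the continuous dependence of solutions on the coefficients and the Cauchy
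data, for small $\mu$, every solution $f$ with Cauchy data in a small neighbourhood of $(1,0,\ldots,0)$ satisfies
the hypotheses of Proposition~\ref{prop:start}. Propositions~\ref{prop:boundary} and~\ref{prop:values} apply to
each of these solutions. Their domains lie in $|\zeta|\leqslant2$, and this disc is mapped into $\mathcal{U}$ for
small $\mu$. This proves Theorem~\ref{th:main}.

In Theorem~\ref{th:explicit}, $y(z)=F(z/n)$, and the same propositions apply to $f=F$. By property \pmb{$(2)$}, the
domain does not depend on the admissible curve from which it is constructed. For every large $j$ and all
sufficiently large $n$, its boundary lies in the annulus $\big||\zeta|-\rho_j\big|\leqslant7\nu_j$. Since
$\rho_j\to\rho_*$ and $\nu_j\to0$, we arrive at the asymptotics~\eqref{eq:radius}.
\end{proof}

\appendix
\section{Appendix. An Estimate for Solutions on a Segment}\label{app:estimate}
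The following lemma is stated for a real segment. By translation, it applies to any horizontal one.
\begin{lemma}\label{lem:apriori}
Let $J=[x_0,x_1]$ and $x'\in J$, and let $W$ be a continuous function on $J$ such that
\begin{equation}\label{eq:W}
dW(s)+1+\ln(x-s)\leqslant W(x),\qquad x_0\leqslant s<x\leqslant x_1.
\end{equation}
For every $\eta_1>0$, there exist $\eta>0$ and $N$ with the following property. Suppose that $n\geqslant N$, that
$Y$ is a holomorphic solution on $[x_0,x']$ of an equation that is reduced in a disc containing $J$, and that:
{\rm(i)} $|Y^{(k)}(x_0)|\leqslant\me^{n^2/2}$ for $k<n$;
{\rm(ii)} $|Y|\leqslant\me^{n(W+\eta)}$ on $[x_0,x']$; and
{\rm(iii)} the Taylor polynomial $T$ of $Y$ of degree $n-1$ at $x_0$ satisfies $|T|\leqslant\me^{n(W+\eta)}$ on
$[x',x_1]$.

Then, $Y$ can be continued along $J$, where $|Y|\leqslant\me^{n(W+\eta_1)}$ and $|r|\leqslant\me^{-n^2}$.
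\end{lemma}
\begin{proof}
Put $M:=1+\max_J|W|$, and choose $h>0$ such that $dM+1+\ln h\leqslant-M$. Define the non-decreasing step function
$\theta$ by
\begin{equation*}
\theta=\eta\ \text{ on }[x_0,x'],\qquad
\theta=(d+1)^k\eta\ \text{ on }\big(x'+(k-1)h,\,x'+kh\big],\quad k\geqslant1.
\end{equation*}
Take $\eta$ so small that $\theta\leqslant\min\{1,\eta_1\}$ on $J$. Assume that $Y$ exists on $[x_0,x)$ and satisfies
\begin{equation}\label{eq:bootstrap}
|Y|\leqslant\me^{n(W+\theta)},\qquad\max_{k<n}|Y^{(k)}|\leqslant\me^{n^2}
\end{equation}
there. By \eqref{eq:r-small}, for large $n$, we have $|Y^d+r|\leqslant2\me^{nd(W+\theta)}\leqslant2\me^{ndM}$.
Taylor's formula and (i) then give
\begin{equation*}
\max_{k<n}|Y^{(k)}|\leqslant\me^{|J|}\big(\me^{n^2/2}+2n^n\me^{ndM}\big)\leqslant\tfrac12\me^{n^2}.
\end{equation*}
In particular, $Y$ extends holomorphically to $x$.

Let $x>x'$, and use equation~\eqref{eq:integral}. The points $s\geqslant x-h$ contribute at most
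$2(\me h)^n\me^{ndM}\leqslant2\me^{nW(x)}$. For $s\leqslant x-h$, we have $\theta(s)\leqslant\theta(x)/(d+1)$; by
\eqref{eq:W}, these points contribute at most
\begin{equation*}
\frac{2n|J|}h\exp\left(nW(x)+\frac{nd}{d+1}\,\theta(x)\right).
\end{equation*}
Since $\theta(x)\geqslant(d+1)\eta$, these bounds and (iii) give $|Y(x)|\leqslant\frac12\me^{n(W(x)+\theta(x))}$ for
all $n\geqslant N$, where $N$ depends only on $d$, $J$, $W$, and $\eta$.

On $[x_0,x']$, the first inequality in \eqref{eq:bootstrap} is hypothesis (ii), and it persists immediately to the
right of $x'$ because $\theta$ increases there. Thus, the inequalities~\eqref{eq:bootstrap} cannot fail at a first
point of $J$, and they hold on the whole segment.
\end{proof}

\end{document}
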